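\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Haus}{\dim_{\mathrm H}}
\numberwithin{equation}{section}

\title[Optimal Fourier decay]{Fourier transform of nonlinear images of self-similar measures: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\RR^k$ with correlation dimension $\kappa_2$, and let $f\colon\RR^k\to\RR$ be a $C^m$ function, $m\geq2$, whose graph has non-vanishing Gaussian curvature. If the rotations defining $\mu$ have subexponential growth, as they always do for $k\leq2$, we prove that the Fourier transform of the image measure decays with every exponent below $\min\{m-1,(2\kappa_2-k)/4\}$. This improves a theorem of Banaji and Yu. We show that both terms in the minimum are optimal, the second already for quadratic images of missing digit measures, which answers a question of theirs in the negative.

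For arbitrary rotations we prove polynomial decay with a non-optimal exponent. In particular, we settle the remaining case of their conjecture on non-degenerate analytic images of self-similar measures. No separation conditions are assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Kaufman~\cite{K} discovered that a nonlinear image of a self-similar measure can have polynomial Fourier decay even when the measure itself has no decay at all. This paper is about the rate of that decay. Put $e(t)=e^{-2\pi it}$. For a Borel probability measure $\mu$ on $\RR^k$ and a map $f$ into $\RR^d$, the image measure $\mu_f$ has Fourier transform
\[
\widehat{\mu_f}(\xi)=\int e(\langle\xi,f(x)\rangle)\,d\mu(x).
\]
We say that $\mu_f$ \emph{decays with exponent $\sigma$} if $|\widehat{\mu_f}(\xi)|\ll|\xi|^{-\sigma}$ for $\xi\neq0$, and that it has \emph{polynomial Fourier decay} if this holds for some $\sigma>0$.

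Call a real function \emph{curved} if it is $C^2$ near $\supp(\mu)$ and its Hessian matrix $H_f$ is invertible at each point of $\supp(\mu)$. Equivalently, its graph has non-vanishing Gaussian curvature over $\supp(\mu)$. Banaji and Yu \cite[Theorem~1.1]{BY1} proved that if $\mu$ is a non-expanding self-similar measure with $\kappa_2>k/2$ and $f$ is curved, then $\mu_f$ decays with every positive exponent below
\begin{equation}\label{e:BY}
\max\left\{\frac{2\kappa_2-k}{4+2\kappa_*-k},\ \frac{d_\infty+\kappa_1-k}{2-k+2\kappa_*+\kappa_1-d_\infty}\right\}.
\end{equation}
Our main result replaces the two denominators by $4$ and $2$.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $m\geq2$ be integers, let $\mu$ be a non-expanding self-similar measure on $\RR^k$, and let $f$ be a curved $C^m$ function. Then $\mu_f$ decays with exponent $\sigma$ whenever
\[
0<\sigma<\min\left\{m-1,\ \frac{2\kappa_2-k}{4}\right\}
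\quad\text{or}\quad
0<\sigma<\min\left\{m-1,\ \frac{d_\infty+\kappa_1-k}{2}\right\}.
\]
\end{thm}

Theorem~\ref{thm:sharp} below shows that the first range is optimal.

\subsubsection*{A note on terminology}
\begin{itemize}
\item As in \cite{BY1}, $\kappa_2$, $\kappa_1$ and $d_\infty$ denote the correlation dimension, Fourier $l^1$ dimension and Frostman exponent of $\mu$; see Section~\ref{sec:pre}. The Assouad dimension $\kappa_*$ of $\supp(\mu)$ plays no part in our bounds.
\item A self-similar measure is \emph{non-expanding} if it is generated by similarities whose orthogonal parts have $e^{o(n)}$ distinct products of length $n$. This holds if the orthogonal parts commute, and always holds if $k\leq2$.
\item A self-similar measure is \emph{irreducible} if its support lies in no affine hyperplane.
\item The notations $A\ll B$ and $A=O(B)$ mean $|A|\leq CB$ for a constant $C$, and $A\asymp B$ means $A\ll B\ll A$. Estimates containing $\eps$ hold for all small $\eps>0$, with constants that may depend on $\eps$.
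\end{itemize}

\subsection{Remarks about Theorem~\ref{thm:main}}
On the line, Mosquera and Shmerkin~\cite{MS} gave explicit exponents for homogeneous self-similar measures. Polynomial decay for all non-atomic self-similar measures on the line is due to Algom, Chang, Wu and Wu~\cite{ACWW} and to Baker and Banaji~\cite{BB}. To our knowledge, \eqref{e:BY} was the best bound in terms of the dimensions of $\mu$, for every $k$.

\begin{rem}
Since $\kappa_*\geq\kappa_2\geq d_\infty$, each fraction in \eqref{e:BY}, when positive, is smaller than $1$ and smaller than its counterpart in Theorem~\ref{thm:main}. So the improvement is always strict, even for $m=2$. For line-porous measures, \cite[Theorem~5.2]{BY1} adds an unspecified positive quantity to the first fraction by means of the fractal uncertainty principle. Our examples are line-porous, so no gain of this kind over $(2\kappa_2-k)/4$ can be uniform in $\mu$.
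\end{rem}

\begin{exm}[Cantor--Lebesgue measure]
Here $\kappa_2=\log2/\log3$, and Theorem~\ref{thm:main} gives $0.065\ldots$ where \eqref{e:BY} gives $0.061\ldots$.
\end{exm}

\begin{exm}[One missing digit]
For the natural measure on the numbers that omit one digit in base $b$, both $d_\infty$ and $\kappa_1$ tend to $1$ as $b\to\infty$ \cite[Theorem~2.6]{CVY}. Theorem~\ref{thm:main} gives the exponent $1/2-o(1)$, where \eqref{e:BY} gives $1/3-o(1)$. No singular measure on the line decays with an exponent above $1/2$.
\end{exm}

\subsection{Obstructions to faster decay}
Banaji and Yu asked whether every $\sigma<\kappa_2/2$ is admissible when $\mu$ is Ahlfors--David regular \cite[Question~5.11]{BY1}. The answer is no, in every ambient dimension.

\begin{thm}\label{thm:sharp}
Let $k\geq1$ and $m\geq2$ be integers.
\begin{enumerate}
\item Let $0<s<k$ and $\eps>0$, and put $F(x)=\sum_{i=1}^k(x_i+x_i^2)$. There is a homogeneous, rotation-free, strongly separated, Ahlfors--David regular self-similar measure $\mu$ on $[0,1]^k$ with $s\leq\kappa_2\leq s+\eps$, such that $\mu_F$ does not decay with exponent $\max\{0,(2s-k)/4\}+\eps$.
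\item For every compactly supported probability measure $\mu$ on $\RR^k$ and every $\sigma>m-1$, there is a curved $C^m$ function $f$ such that $\mu_f$ does not decay with exponent $\sigma$.
\end{enumerate}
\end{thm}

Let $\Sigma(k,m,s)$ be the supremum of the exponents $\sigma\geq0$ that are valid for all non-expanding self-similar measures on $\RR^k$ with $\kappa_2\geq s$ and all curved $C^m$ functions. Theorems~\ref{thm:main} and~\ref{thm:sharp} together give
\begin{equation}\label{e:formula}
\Sigma(k,m,s)=\min\left\{m-1,\ \max\left\{0,\frac{2s-k}{4}\right\}\right\}\qquad(0<s<k).
\end{equation}

\subsection{Expanding measures and more general pushforward maps}
For $k\geq3$ the rotations may have exponential growth. The proof of Theorem~\ref{thm:main} then still gives every positive exponent below $\min\{m-1,(2\kappa_2-2k+1)/4\}$; see Theorem~\ref{thm:allp}. We do not obtain the optimal exponent for such measures. We do show that polynomial decay needs no assumption on the rotations.

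\begin{thm}\label{thm:expanding}
Let $\mu$ be an irreducible self-similar measure on $\RR^k$. Then $\mu_f$ has polynomial Fourier decay in each of the following cases.
\begin{enumerate}
\item The function $f$ is curved.
\item The function $f$ is real-valued and $C^4$ near $\supp(\mu)$, and $H_f(x)$ is a non-zero matrix for each $x\in\supp(\mu)$.
\item The map $f\colon U\to\RR^d$ is real-analytic on a connected open set $U\supset\supp(\mu)$, and its graph lies in no affine hyperplane of $\RR^{k+d}$.
\end{enumerate}
In case (2) the exponent can be chosen to depend only on $\mu$.
\end{thm}

Case (3) is \cite[Conjecture~5.10]{BY1}. In \cite[Section~3.1]{BY2}, Banaji and Yu proved it when $\mu$ is non-expanding, when $\mu$ itself has polynomial decay, and when $|\nabla\langle v,f\rangle|$ is non-constant for every unit vector $v$. They left the remaining case open. It includes the distance function $f(x)=|x-a|$ with $a\notin\supp(\mu)$.

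\begin{cor}\label{cor:hull}
Let $\mu$ be a self-similar measure on $\RR^k$ whose support has an affine hull of dimension greater than $k/2$; this holds if $\kappa_2>k/2$. Then $\mu_f$ has polynomial Fourier decay for every curved $C^4$ function $f$.
\end{cor}

The condition on the affine hull cannot be weakened, by the examples in \cite[Section~1.3]{BY1}.

\subsection{Applications}
Feeding Theorem~\ref{thm:main} into the argument of \cite[Section~4]{BY1} gives the following. Here $\mu_1\cdot\mu_2$ is the image of $\mu_1\times\mu_2$ under multiplication, and $E_1\cdot E_2=\{xy:x\in E_1,\ y\in E_2\}$.

\begin{cor}\label{cor:arith}
Let $\mu_1,\mu_2,\mu_3$ be self-similar measures supported in $(0,\infty)$, and put $s_i=\kappa_2(\mu_i)$.
\begin{itemize}
\item If $s_1+s_2>3/2$, then $\mu_1\cdot\mu_2$ has an $L^2$ density.
\item If $s_1+s_2+s_3>5/2$, then $\mu_1\cdot\mu_2\cdot\mu_3$ has a continuous density.
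\end{itemize}
For self-similar sets $E_i\subset\RR$ and $s_i=\Haus E_i$, these inequalities imply respectively that $E_1\cdot E_2$ has positive Lebesgue measure and that $E_1\cdot E_2\cdot E_3$ has non-empty interior.
\end{cor}

For equal dimensions the thresholds are $3/4$ and $5/6$, against $0.765\ldots$ and $0.850\ldots$ in \cite[Theorem~1.9]{BY1}.

\subsection{Structure of paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The scheme of cutting $\mu$ into small copies and estimating an average of $|\widehat\mu|$ by H\"older's inequality comes from \cite{BY1}. There the Taylor remainder is treated as an error, a loss pointed out in \cite[Remark~3.8]{BY1}. We keep it as an amplitude, which lets us use copies of size $|\xi|^{-1/2}$. A Littlewood--Paley decomposition of $f$ deals with finite smoothness.

Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, using digits built from quadratic residues and an invariant cone for a transfer operator. Section~\ref{sec:exp} proves Theorem~\ref{thm:expanding}. Its new step removes the rotations by the Cauchy--Schwarz inequality and then applies Bochner's identity. Section~\ref{sec:arith} proves Corollary~\ref{cor:arith}, and Section~\ref{sec:open} records what remains open.

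\section{Preliminaries}\label{sec:pre}

\subsection{Dimension exponents of measures}
Let $\mu$ be a compactly supported probability measure on $\RR^k$, and let $\cD_n$ be the partition into dyadic cubes of side $2^{-n}$. For $1<q<\infty$ and $1\leq p<\infty$ put
\begin{gather*}
d_q=\liminf_{n\to\infty}\frac{-\log\sum_{D\in\cD_n}\mu(D)^q}{n(q-1)\log2},\\
\kappa_p=\sup\Big\{0\leq s<k:\int_{|\zeta|\leq R}|\widehat\mu(\zeta)|^p\,d\zeta\ll R^{k-s}\text{ for }R\geq1\Big\}.
\end{gather*}
Let $d_\infty$ be the supremum of those $s$ for which balls of radius $r$ have measure $\ll r^s$. If $1/p+1/q=1$, including the case $p=1$, then
\begin{equation}\label{e:lq}
\big\|(\mu(D))_{D\in\cD_n}\big\|_{\ell^q}\ll2^{-n(d_q/p-\eps)}.
\end{equation}
Clearly $d_\infty\leq d_2$. We also use the standard fact that $d_2=\kappa_2\leq\Haus\supp(\mu)$; see \cite[Lemma~2.1]{BY1}.

\subsection{Self-similar measures}
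A self-similar measure is a probability measure satisfying $\mu=\sum_{i=1}^Np_i\mu_{\varphi_i}$. Here the weights $p_i$ are positive and sum to $1$, and $\varphi_i(x)=r_iO_ix+t_i$ with $0<r_i<1$ and $O_i$ orthogonal. We assume that $K=\supp(\mu)$ is not a single point. If $\mu$ is non-expanding, we use a system which witnesses this. In Sections~\ref{sec:main} and~\ref{sec:exp} we translate so that $0\in K$.

For a word $\omega=i_1\dots i_n$, let $\varphi_\omega=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$, and let $p_\omega,r_\omega,O_\omega$ be the corresponding products. Then
\[
\varphi_\omega(y)=x_\omega+r_\omega O_\omega y,\qquad x_\omega=\varphi_\omega(0)\in K.
\]
For $0<\delta<1$, let $\Omega_\delta$ consist of the words with $r_\omega\leq\delta$ that have no proper prefix with this property. With $r_{\min}=\min_ir_i$, we have
\begin{equation}\label{e:ss}
\mu=\sum_{\omega\in\Omega_\delta}p_\omega\mu_{\varphi_\omega},\qquad r_{\min}\delta<r_\omega\leq\delta\quad(\omega\in\Omega_\delta).
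\end{equation}
The \emph{weight} of a set of words is the sum of their $p_\omega$. By \eqref{e:ss}, for every Borel set $E$,
\begin{equation}\label{e:weight}
\{\omega\in\Omega_\delta:\varphi_\omega(K)\subset E\}\text{ has weight at most }\mu(E).
\end{equation}
Words in $\Omega_\delta$ have length $O(\log(2/\delta))$, and $r_\omega$ depends only on how often each letter occurs. Hence $r_\omega$ takes $O(\delta^{-\eps})$ values on $\Omega_\delta$. If $\mu$ is non-expanding, so does $O_\omega$.

After multiplying $f$ by a smooth cutoff equal to $1$ near $K$, we may assume that $f$ is defined on $\RR^k$ and that $\|f\|_{C^m}=\max_{l\leq m}\|\nabla^lf\|_\infty$ is finite. For real-valued $f$ it suffices to estimate $\widehat{\mu_f}(\xi)$ for large positive $\xi$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\mu$ is an arbitrary self-similar measure on $\RR^k$.

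\subsection{Average of Fourier transform}
Put
\[
w(\eta)=(1+|\eta|)^{-2k-2},\qquad\mu^*=|\widehat\mu|*w.
\]
The function $\mu^*$ is bounded.

\begin{lma}\label{lma:average}
Let $1\leq p<\infty$ and $\lambda\geq1$. Let finitely many points $\zeta_i\in\RR^k$ with $|\zeta_i|\ll\lambda$ carry weights $c_i\geq0$, and suppose that each unit ball carries total weight at most $M$. Then
\[
\sum_ic_i\,\mu^*(\zeta_i)^p\ll M\lambda^{k-\kappa_p+\eps}.
\]
\end{lma}

\begin{proof}
The values of $w$ at points within distance $1$ are comparable, so the same holds for $\mu^*$. Thus $\mu^*(\zeta_i)^p\ll\int_{|\zeta-\zeta_i|\leq1}\mu^*(\zeta)^p\,d\zeta$, and the sum is $\ll M\int_{|\zeta|\leq C\lambda}\mu^*(\zeta)^p\,d\zeta$. Jensen's inequality gives $(\mu^*)^p\ll|\widehat\mu|^p*w$. The last integral is therefore
\[
\ll\int w(\eta)(C\lambda+|\eta|)^{k-\kappa_p+\eps}\,d\eta\ll\lambda^{k-\kappa_p+\eps}.\qedhere
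\]
\end{proof}

\subsection{Decomposing the Fourier transform}
For $\xi\geq4$ and $\xi^{-1}\leq\delta\leq\xi^{-1/2}$, define
\[
\zeta_\omega=\xi r_\omega O_\omega^{-1}\nabla f(x_\omega),\qquad
\Theta(\xi,\delta)=\sum_{\omega\in\Omega_\delta}p_\omega\,\mu^*(\zeta_\omega).
\]

\begin{lma}\label{lma:decomp}
Let $m\geq2$ and $\|f\|_{C^m}\leq A$. Put $\delta_j=2^{-j}\xi^{-1/2}$, and let $n$ be the largest integer with $\delta_n\geq\xi^{-1}$. Then
\begin{equation}\label{e:decomp}
|\widehat{\mu_f}(\xi)|\ll\Theta(\xi,\delta_0)+\sum_{j=0}^{n-1}\xi\delta_j^m\,\Theta(\xi,\delta_j)+\xi^{1-m},
\end{equation}
with a constant depending only on $\mu$, $m$ and $A$. Consequently, if
\begin{equation}\label{e:goal}
\Theta(\xi,\delta)\ll\xi^\eps(\xi\delta)^{-2\sigma_0}\qquad(\xi^{-1}\leq\delta\leq\xi^{-1/2}),
\end{equation}
then $\mu_f$ decays with every positive exponent below $\min\{m-1,\sigma_0\}$.
\end{lma}

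\begin{proof}
Fix a real Schwartz function $\chi$ with $\widehat\chi=1$ near the origin. It has integral $1$, and its moments of positive order vanish. Put $\chi_\delta=\delta^{-k}\chi(\cdot/\delta)$ and $f_j=f*\chi_{\delta_j}$. Then
\begin{align*}
\|f-f_j\|_\infty&\ll\delta_j^m,&\|\nabla^lf_j\|_\infty&\ll_l\delta_j^{2-l}\quad(l\geq2),\\
\|\nabla f-\nabla f_j\|_\infty&\ll\delta_j,&\|\nabla^l(f_{j+1}-f_j)\|_\infty&\ll_l\delta_j^{m-l}\quad(l\geq0).
\end{align*}
For the upper right estimate, put two derivatives on $f$ and the rest on $\chi_{\delta_j}$. The other three follow from Taylor's theorem. For the lower right one, note that all moments of all derivatives of $\chi_{1/2}-\chi$ vanish.

Set $a_j=e(\xi(f_{j+1}-f_j))-1$. Telescoping gives
\begin{equation}\label{e:telescope}
e(\xi f)=e(\xi f_0)+\sum_{j=0}^{n-1}e(\xi f_j)a_j+O(\xi^{1-m}).
\end{equation}
Since $\xi\delta_j^m\leq1$, the chain rule gives $\|\nabla^la_j\|_\infty\ll_l\xi\delta_j^{m-l}$ for $l\geq0$. So \eqref{e:decomp} follows once we show that
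\begin{equation}\label{e:amplitude}
\Big|\int e(\xi f_j)\,a\,d\mu\Big|\ll\Theta(\xi,\delta_j)\quad\text{if }\|\nabla^la\|_\infty\ll_l\delta_j^{-l}\text{ for all }l\geq0.
\end{equation}

For $\omega\in\Omega_{\delta_j}$, define $E_\omega$ by
\[
\xi f_j(\varphi_\omega(y))=\xi f_j(x_\omega)+\langle\zeta_\omega,y\rangle+E_\omega(y).
\]
Then $|\nabla E_\omega(0)|\ll\xi\delta_j^2\leq1$, and $\|\nabla^lE_\omega\|_\infty\ll_l\xi\delta_j^2\leq1$ for $l\geq2$. Fix a compactly supported smooth function $\phi$ equal to $1$ on $K$, and let
\[
\psi_\omega=\phi\cdot e(E_\omega)\cdot(a\circ\varphi_\omega).
\]
These functions are supported in a fixed compact set, and their derivatives of each order are bounded uniformly in $\xi$, $j$ and $\omega$. Hence $|\widehat{\psi_\omega}|\ll w$, and
\[
\Big|\int e(\xi f_j)\,a\,d\mu_{\varphi_\omega}\Big|=|\widehat{\psi_\omega\mu}(\zeta_\omega)|=|(\widehat{\psi_\omega}*\widehat\mu)(\zeta_\omega)|\ll\mu^*(\zeta_\omega).
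\]
Summing with \eqref{e:ss} proves \eqref{e:amplitude}.

Finally, $\xi\delta^m(\xi\delta)^{-2\sigma_0}$ is monotone in $\delta$. Its values at the ends of the range are $\xi^{1-m}$ and $\xi^{1-m/2-\sigma_0}\leq\xi^{-\sigma_0}$. As $n\ll\log\xi$, the last assertion follows.
\end{proof}

\subsection{Separation of frequencies}
Put $\rho=0$ if $\mu$ is non-expanding, and $\rho=k-1$ otherwise. Theorem~\ref{thm:main} consists of the cases $p=2$ and $p=1$ of the following result.

\begin{thm}\label{thm:allp}
Let $\mu$ be a self-similar measure on $\RR^k$ and let $f$ be a curved $C^m$ function, $m\geq2$. Let $1\leq p<\infty$ and $1/p+1/q=1$. Then $\mu_f$ decays with exponent $\sigma$ whenever
\[
0<\sigma<\min\left\{m-1,\ \frac{d_q+\kappa_p-k-\rho}{2p}\right\}.
\]
\end{thm}

\begin{proof}
We verify \eqref{e:goal}. Put $\lambda=\xi\delta$, so that $1\leq\lambda\leq1/\delta$, and $|\zeta_\omega|\ll\lambda$ for $\omega\in\Omega_\delta$. Use the dyadic cubes $D$ of a fixed side length comparable to $1/\lambda$, and let $P_D$ be the weight of $\{\omega\in\Omega_\delta:x_\omega\in D\}$. For these words, $\varphi_\omega(K)$ lies within $O(1/\lambda)$ of $D$. So \eqref{e:weight} and \eqref{e:lq} give
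\begin{equation}\label{e:PD}
\|(P_D)_D\|_{\ell^q}\ll\lambda^{-d_q/p+\eps}.
\end{equation}
For each $D$ with $P_D>0$, choose among these words one, $\omega(D)$, that maximises $\mu^*(\zeta_\omega)$.

We claim that a unit ball contains $\zeta_{\omega(D)}$ for $O(\xi^\eps\lambda^\rho)$ cubes $D$. We may assume that its centre $\zeta$ satisfies $|\zeta|\ll\lambda$. If $|\zeta_\omega-\zeta|\leq1$, then $\nabla f(x_\omega)$ lies within $O(1/\lambda)$ of
\[
Z=\{(\xi r_u)^{-1}O_u\zeta:u\in\Omega_\delta\}.
\]
If $\mu$ is non-expanding, then $Z$ has $O(\xi^\eps)$ elements. In general, $Z$ lies in $O(\xi^\eps)$ spheres of bounded radius. In both cases the points $\nabla f(x_\omega)$ in question lie in $O(\xi^\eps\lambda^\rho)$ balls of radius $1/\lambda$. By the inverse function theorem, $K$ is covered by finitely many open sets on which $\nabla f$ is bi-Lipschitz. The preimage in $K$ of each of those balls therefore meets $O(1)$ cubes, which proves the claim.

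H\"older's inequality, \eqref{e:PD} and Lemma~\ref{lma:average} now give
\begin{align*}
\Theta(\xi,\delta)&\leq\sum_DP_D\,\mu^*(\zeta_{\omega(D)})
\leq\|(P_D)_D\|_{\ell^q}\Big(\sum_D\mu^*(\zeta_{\omega(D)})^p\Big)^{1/p}\\
&\ll\xi^{3\eps}\lambda^{-(d_q+\kappa_p-k-\rho)/p}.
\end{align*}
Lemma~\ref{lma:decomp} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Digits built from quadratic residues}
Dyatlov and Jin~\cite{DJ} and Kangabire~\cite{Kan} found digit sets for which the discrete fractal uncertainty principle gains very little over the trivial bounds. Those results bound an operator norm from below. We need a lower bound for one particular integral, and we obtain it from a Gauss sum.

Let $\ell\geq5$ be prime, and let $Q\subset\{1,\dots,\ell-1\}$ be the set of quadratic residues modulo $\ell$. Let $h$ be an even integer and let $L$ be an integer with $1\leq L\leq h/100$. Define
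\[
b=h^2\ell,\qquad\cA=\{h(u+\ell v):u\in Q,\ v\in\{0,\dots,L-1\}\}.
\]
The $L(\ell-1)/2$ digits in $\cA$ are even and smaller than $b/100$. Let $\nu$ be the law of $\sum_{j\geq1}c_jb^{-j}$, where the $c_j$ are independent and uniform on $\cA$. The maps $y\mapsto(c+y)/b$, $c\in\cA$, send $I=[0,1/50]$ to disjoint subintervals of $I$. So $\nu$ is a strongly separated self-similar measure on $I$, and it is Ahlfors--David regular of dimension
\[
t=\frac{\log(L(\ell-1)/2)}{\log b}.
\]

For functions $\alpha,\beta$ on $\cA$, put
\[
B(\alpha,\beta)=\EE_{a,c\in\cA}\,e(ac/b)\alpha(a)\beta(c),\qquad\Lambda=\frac{\sqrt\ell}{\#Q}>\frac2{\sqrt\ell},
\]
where $\EE$ denotes the uniform average.

\begin{lma}\label{lma:gauss}
We have $|B(\alpha,\beta)|\leq\Lambda\|\alpha\|_\infty\|\beta\|_\infty$ and $|B(1,1)|\geq\Lambda/4$.
\end{lma}

\begin{proof}
If $a=h(u+\ell v)$ and $c=h(u'+\ell v')$, then $e(ac/b)=e(uu'/\ell)$. For the first bound, average over $v$ and $v'$, and use that the $\ell\times\ell$ matrix $(e(uu'/\ell))$ has operator norm $\sqrt\ell$. Next, $Q$ is a multiplicative group, so
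\[
B(1,1)=\frac1{\#Q}\sum_{u\in Q}e(u/\ell)=\frac1{2\#Q}\Big(\sum_{x=0}^{\ell-1}e(x^2/\ell)-1\Big).
\]
The Gauss sum has modulus $\sqrt\ell$, and $\sqrt\ell-1\geq\sqrt\ell/2$.
\end{proof}

\begin{prop}\label{prop:lower}
For every $n\geq1$ and $\xi_n=b^{2n}/2$,
\[
\Big|\int e(\xi_n(x+x^2))\,d\nu(x)\Big|\geq\tfrac12(3\sqrt\ell)^{-n}.
\]
\end{prop}

\begin{proof}
Let $Ty=by\bmod1$. If $x$ has law $\nu$, then $b^nx=X+Y$. Here $X=\sum_{i=0}^{n-1}a_ib^i$ with the $a_i$ uniform on $\cA$, the variable $Y$ has law $\nu$, and $a_0,\dots,a_{n-1},Y$ are independent. Both $X$ and $b^nY-T^nY$ are even integers. Therefore
\[
\xi_n(x+x^2)=\tfrac12b^n(X+Y)+\tfrac12(X+Y)^2\equiv\tfrac12T^nY+XY+\tfrac12Y^2\pmod1.
\]
Let $W(y)=\EE_{a\in\cA}e(ay)$, which has period $1$. Averaging $e(XY)$ over $X$ gives $\prod_{i=0}^{n-1}W(T^iY)$. Define an operator on $C^1(I)$ by
\[
\cL g(y)=\EE_{c\in\cA}\,W\Big(\frac{c+y}b\Big)g\Big(\frac{c+y}b\Big)
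=\EE_{a,c\in\cA}\,e\Big(\frac{ac}b\Big)e\Big(\frac{ay}b\Big)g\Big(\frac{c+y}b\Big).
\]
Self-similarity gives $\int Wg\cdot(G\circ T)\,d\nu=\int(\cL g)G\,d\nu$ for bounded measurable $G$. Applying this $n$ times, we obtain
\begin{equation}\label{e:transfer}
\int e(\xi_n(x+x^2))\,d\nu(x)=\int e(y/2)\,\cL^ng_0(y)\,d\nu(y),\qquad g_0(y)=e(y^2/2).
\end{equation}

Let $\mathcal C=\{g\in C^1(I):g(0)=1,\ \|g'\|_\infty\leq1\}$. Then $g_0\in\mathcal C$, and each $g\in\mathcal C$ satisfies $\|g-1\|_\infty\leq1/50$. For $g\in\mathcal C$, Lemma~\ref{lma:gauss} gives
\[
|\cL g(0)|\geq\frac\Lambda4-\frac\Lambda{50}\geq\frac\Lambda5.
\]
Differentiating the formula for $\cL g$, and using the lemma again with $a/b\leq1/100$, we find
\[
\|(\cL g)'\|_\infty\leq\Lambda\Big(\frac{2\pi}{100}\cdot\frac{51}{50}+\frac1b\Big)\leq\frac\Lambda5.
\]
Thus $\cL g/\cL g(0)\in\mathcal C$. By induction, $\cL^ng_0=z_ng_n$ with $g_n\in\mathcal C$ and $|z_n|\geq(\Lambda/5)^n\geq(3\sqrt\ell)^{-n}$. Finally, $|e(y/2)g_n(y)-1|\leq(\pi+1)/50<1/2$ on $I$, so the result follows from \eqref{e:transfer}.
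\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $\mu$ be the product of $k$ copies of $\nu$. It has all the stated structural properties, and $\kappa_2=kt$. By Proposition~\ref{prop:lower},
\[
|\widehat{\mu_F}(\xi_n)|\gg\xi_n^{-k\theta},\qquad\theta=\frac{\log(9\ell)}{4\log b}.
\]
Fix $t_0\in(s/k,1)$ with $kt_0<s+\eps$. It suffices to choose the parameters so that $t\to t_0$ and $\theta\to\max\{0,(2t_0-1)/4\}$.

If $t_0>1/2$, take $L=\lceil\ell^{(1-t_0)/(2t_0-1)}\rceil$ and $h=100L$, and let $\ell\to\infty$. Then $\log\ell/\log b\to2t_0-1$ and $\log L/\log b\to1-t_0$, as required. If $t_0\leq1/2$, take $\ell=5$ and $L=\lfloor h^{2t_0}/100\rfloor$, and let $h\to\infty$ through even integers.
\end{proof}

\subsection{The obstruction from finite smoothness}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Work in the Banach space of real $C^m$ functions on a closed ball whose interior contains $\supp(\mu)$. The curved functions form a non-empty open set, and the sets
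\[
\mathcal F_n=\{f:|\widehat{\mu_f}(\xi)|\leq n\xi^{-\sigma}\text{ for all }\xi\geq1\}
\]
are closed. If the assertion fails, then by Baire's theorem some $\mathcal F_n$ has an interior point $f$. For $\eta>0$ and $\xi\geq1$ put
\[
g=f+\eta\xi^{-m}\cos(2\pi\xi f).
\]
Then $\|g-f\|_{C^m}\ll_f\eta$ uniformly in $\xi$. Fix $\eta$ so small that $g\in\mathcal F_n$ for all $\xi\geq1$. Expanding the exponential gives
\[
\widehat{\mu_g}(\xi)=\widehat{\mu_f}(\xi)-\pi i\eta\xi^{1-m}\big(1+\widehat{\mu_f}(2\xi)\big)+O(\xi^{2-2m}).
\]
Since $f\in\mathcal F_n$ and $\sigma>m-1$, we get $|\widehat{\mu_g}(\xi)|\geq\eta\xi^{1-m}>n\xi^{-\sigma}$ for large $\xi$. This contradicts $g\in\mathcal F_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:expanding}}\label{sec:exp}

Except in the proof of Corollary~\ref{cor:hull}, $\mu$ is irreducible throughout this section.

\subsection{Convolution powers and sublevel sets}
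The statement $\kappa_p\to k$ below is equivalent to polynomial decay of $\widehat\mu$ outside a sparse set of frequencies. It is due to Tsujii~\cite{T} on the line. In higher dimensions it follows from the work of Khalil~\cite{Kh}; see \cite{BKS,BY2}. We include a short direct proof.

\begin{lma}\label{lma:flatten}
We have $\kappa_p\to k$ as $p\to\infty$. Moreover, there is $\alpha>0$ such that the $t$-neighbourhood of any affine hyperplane has measure $O(t^\alpha)$, uniformly in the hyperplane.
\end{lma}

\begin{proof}
Suppose that $|\widehat\mu(\zeta)|=1$ for some $\zeta\neq0$. Then $\langle\zeta,\cdot\rangle$ is constant modulo $1$ on $K$. So a small copy $\varphi_\omega(K)$ lies in a hyperplane, contradicting irreducibility. By compactness there is $\gamma\in(0,1)$ with $|\widehat\mu(\zeta)|\leq\gamma$ for $r_{\min}\leq|\zeta|\leq1$. By \eqref{e:ss} with $\delta=1/|\zeta|$, the same bound holds for all $|\zeta|>1$.

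Let $X_1,\dots,X_n$ be independent with law $\mu$, and put
\[
M(t)=\sup\PP\big(|A_1X_1+\dots+A_nX_n-y|\leq t\big).
\]
The supremum is over $y\in\RR^k$ and linear similarities $A_i$ with ratios in $(r_{\min},1]$. Esseen's inequality \cite[Section~7.3]{TV} says that a probability measure $\nu$ gives a ball of radius $t$ mass $\ll_kt^k\int_{|\zeta|\leq1/t}|\widehat\nu(\zeta)|\,d\zeta$. Splitting this integral at $|\zeta|=1$ gives
\begin{equation}\label{e:esseen}
M(t)\leq C(t^k+\gamma^n),
\end{equation}
with $C$ independent of $n$.

Let $0<\theta<r_{\min}$ and $R=\operatorname{diam}K$. Using \eqref{e:ss}, write $X_i=\varphi_{v_i}(X_i')$, where $v_i\in\Omega_{\theta/\|A_i\|}$ is a random word, $X_i'$ has law $\mu$, and all these variables are independent. Then
\[
\sum_iA_iX_i=S+\theta\sum_iA_i'X_i',
\]
where $S$ and the $A_i'$ depend only on the words, and the $A_i'$ again have ratios in $(r_{\min},1]$. Suppose that the left side is within $\theta t$ of $y$, where $t\leq1$. Then $|S-y|\leq(nR+1)\theta$. This last event forces $|\sum_iA_iX_i-y|\leq(2nR+1)\theta$, so it has probability at most $M((2nR+1)\theta)$. Conditioning on the words gives
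\[
M(\theta t)\leq M((2nR+1)\theta)\,M(t)\qquad(0<t\leq1).
\]
For large $n$ take $\theta=\gamma^{n/k}$. By \eqref{e:esseen} and induction, $M(\theta^j)\leq(C'n^k\theta^k)^j$ for all $j$, with $C'$ independent of $n$. Hence
\[
\kappa_{2n}(\mu)=\kappa_2(\mu^{*n})\geq d_\infty(\mu^{*n})\geq k-O\Big(\frac{\log n}n\Big).
\]
Since $\kappa_p$ is non-decreasing in $p$, the first assertion follows.

Now fix $n$ with $d_\infty(\mu^{*n})>k-1/2$, and let $t<1$. If all the $X_i$ lie within $t$ of a given hyperplane, then their sum lies in a set covered by $O(t^{1-k})$ balls of radius $t$. This has probability $O(t^{1/2})$, so we may take $\alpha=1/(2n)$.
\end{proof}

Sublevel estimates of the next kind go back to \cite{KLW}, and \cite{BY2} contains a version for analytic functions.

\begin{lma}\label{lma:sublevel}
Let $g\in C^2(\RR^k)$ be real-valued with $\|\nabla^2g\|_\infty\leq A$. For $0<t<1$,
\[
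\mu\{x:|g(x)|\leq At,\ |\nabla g(x)|\geq t^{1/4}\}\ll_{\mu,A}t^{\alpha/4}.
\]
\end{lma}

\begin{proof}
Call the set $E$, and let $\omega\in\Omega_{\sqrt t}$. For $x,x'\in E\cap\varphi_\omega(K)$, Taylor's theorem gives $|\langle\nabla g(x),x'-x\rangle|\ll t$. So $E\cap\varphi_\omega(K)$ lies within $O(t^{3/4})$ of a hyperplane, and $K\cap\varphi_\omega^{-1}(E)$ lies within $O(t^{1/4})$ of a hyperplane. Now apply Lemma~\ref{lma:flatten} and sum with \eqref{e:ss}.
\end{proof}

\subsection{Curved functions}
For curved $f$ it is enough to use the lengths $|\zeta_\omega|$, which do not depend on the rotations. The same observation underlies the non-conical case of \cite{BY2}.

\begin{proof}[Proof of Theorem~\ref{thm:expanding}(1)]
Put $G=|\nabla f|$. We claim that there are $\eta>0$ and $n_0$ such that $G$ has oscillation at least $\eta r_\omega$ on $\varphi_\omega(K)$, for every word of length at least $n_0$.

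Otherwise the oscillation is $o(r_\omega)$ along a sequence of words with $r_\omega\to0$. With $a_\omega=\nabla f(x_\omega)/r_\omega$ we have, uniformly for $y\in K$,
\[
r_\omega^{-1}\nabla f(\varphi_\omega(y))=a_\omega+H_f(x_\omega)O_\omega y+o(1).
\]
Along a subsequence, $H_f(x_\omega)O_\omega$ tends to an invertible matrix $S$. We may also assume that either $a_\omega\to a$, or $|a_\omega|\to\infty$ and $a_\omega/|a_\omega|\to a$. Then $|a+Sy|=|a|$ on $K$ in the first case, and $\langle a,Sy\rangle=0$ on $K$ in the second. So $K$ lies in a hyperplane or an ellipsoid. Both are null sets by Lemma~\ref{lma:sublevel}, and the claim follows.

Since $G$ is Lipschitz, there is therefore an $n$ with the following property. For each $c\in\RR$ and each word $\omega$ of length at least $n_0$, some word $v$ of length $n$ satisfies $|G-c|>\eta r_\omega/4$ on $\varphi_{\omega v}(K)$. Consider the words $\omega$ of length $n_0+jn$ for which $\varphi_\omega(K)$ meets $\{|G-c|\leq t\}$. As long as $\eta r_{\min}^{n_0+jn}\geq4t$, passing from $j$ to $j+1$ multiplies their weight by at most $1-(\min_ip_i)^n$. Hence, for some $\beta>0$,
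\[
\mu\{|G-c|\leq t\}\ll t^\beta\qquad\text{uniformly in }c.
\]

Put $\lambda=\xi\delta$ as before, and recall that $|\zeta_\omega|=\xi r_\omega G(x_\omega)$. Fix a unit ball and a value of $r_\omega$. If $\zeta_\omega$ lies in the ball, then $\varphi_\omega(K)\subset\{|G-c|\leq C/\lambda\}$, with $c$ independent of $\omega$. By \eqref{e:weight}, each unit ball therefore carries weight $O(\xi^\eps\lambda^{-\beta})$. Choose $p$ with $k-\kappa_p<\beta/2$. Jensen's inequality and Lemma~\ref{lma:average} give $\Theta(\xi,\delta)^p\ll\xi^\eps\lambda^{-\beta/2}$, so Lemma~\ref{lma:decomp} applies.
\end{proof}

\subsection{Removing the rotations}
In cases (2) and (3) the function $|\nabla f|$ may be constant, so we have to use the directions of the $\zeta_\omega$. We prove the following uniform statement, in which $\|H_f\|$ is the Hilbert--Schmidt norm.

\begin{prop}\label{prop:uniform}
For each $\beta>0$ there is $\sigma=\sigma(\mu,\beta)>0$ with the following property. If $f\colon\RR^k\to\RR$ satisfies
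\begin{equation}\label{e:hyp}
\|f\|_{C^4}\leq A\qquad\text{and}\qquad\mu\{\|H_f\|\leq t\}\leq At^\beta\quad(t>0),
\end{equation}
then $|\widehat{\mu_f}(\xi)|\ll_{\mu,A,\beta}|\xi|^{-\sigma}$.
\end{prop}

Until the proposition is proved we assume \eqref{e:hyp}, and constants depend on $f$ only through $A$ and $\beta$. The first step shows that the rotation-invariant pair
\[
J=(|\nabla f|^2,\Delta f)
\]
cannot concentrate near one value.

\begin{lma}\label{lma:bochner}
Let $\tau=\min\{\alpha/16,\beta/32\}$. Then $\mu\{|J-y|\leq t\}\ll t^\tau$, uniformly for $y\in\RR^2$ and $t>0$.
\end{lma}

\begin{proof}
We may assume $t<1$. Write $J=(J_1,J_2)$, so that $J_1$ is $C^3$ and $J_2$ is $C^2$. Apply Lemma~\ref{lma:sublevel} to $J_1-y_1$ and $J_2-y_2$. After removing measure $O(t^{\alpha/4})$ from $\{|J-y|\leq t\}$, we have $|\nabla J_1|,|\nabla J_2|<t^{1/4}$. Next apply the lemma to each $\partial_iJ_1$, with $t^{1/4}$ in place of $t$. After removing a further $O(t^{\alpha/16})$, we have $|\Delta J_1|\ll t^{1/16}$. Direct differentiation gives Bochner's identity
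\[
\|H_f\|^2=\tfrac12\Delta J_1-\langle\nabla f,\nabla J_2\rangle.
\]
So $\|H_f\|\ll t^{1/32}$ on what remains, and that set has measure $O(t^{\beta/32})$ by \eqref{e:hyp}.
\end{proof}

\begin{lma}\label{lma:nonconc}
Let $\xi$ be large and $\delta=\xi^{-1/2}$. For any unit ball, the words $\omega\in\Omega_\delta$ with $\zeta_\omega$ in that ball have weight $O(\delta^{\tau/20})$.
\end{lma}

\begin{proof}
The words of $\Omega_\delta$ are exactly the concatenations $\omega=uv$ with $u\in\Omega_{\delta^{1/8}}$ and $v\in\Omega_{\delta/r_u}$. At the cost of a factor $O(\delta^{-\eps})$, fix the value of $r_\omega$ and the value $r\asymp\delta^{1/8}$ of $r_u$. The condition on $\zeta_\omega$ then implies
\begin{equation}\label{e:near}
|O_\omega^{-1}\nabla f(x_\omega)-z|\leq C\delta
\end{equation}
for a fixed $z\in\RR^k$. Put
\[
\mathcal U=\{u\in\Omega_{\delta^{1/8}}:r_u=r\},\qquad g_u(x)=O_u^{-1}\nabla f(\varphi_u(x)).
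\]
Since $O_{uv}^{-1}\nabla f(x_{uv})=O_v^{-1}g_u(x_v)$, the weight of the words in question is at most
\[
P=\sum_{v\in\Omega_{\delta/r}}p_v\sum_{u\in\mathcal U}p_u\,\mathbf 1\{|g_u(x_v)-O_vz|\leq C\delta\}.
\]
Apply the Cauchy--Schwarz inequality in $v$ and then the triangle inequality. The vector $O_vz$ drops out, leaving
\[
P^2\leq\sum_{u,u'\in\mathcal U}p_up_{u'}\sum_{v\in\Omega_{\delta/r}}p_v\,\mathbf 1\{|g_u(x_v)-g_{u'}(x_v)|\leq2C\delta\}.
\]
Each $g_u$ is $O(r)$-Lipschitz, and $\varphi_v(K)$ has diameter $O(\delta/r)$. So \eqref{e:weight} gives
\begin{equation}\label{e:CS}
P^2\leq\sum_{u,u'\in\mathcal U}p_up_{u'}\,\mu(E_{u,u'}),\qquad E_{u,u'}=\{x\in K:|g_u(x)-g_{u'}(x)|\leq C'\delta\}.
\end{equation}

Call $(u,u')$ \emph{exceptional} if there is $x\in E_{u,u'}$ at which every component of $g_u-g_{u'}$ has gradient of length less than $\delta^{1/4}$. For any other pair, Lemma~\ref{lma:sublevel} applied to the $k$ components gives $\mu(E_{u,u'})\ll\delta^{\alpha/4}$.

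Now let $(u,u')$ be exceptional, with $x$ as in the definition. The derivative of $g_u$ at $x$ is $rO_u^{-1}H_f(\varphi_u(x))O_u$, so
\[
J(\varphi_u(x))=\big(|g_u(x)|^2,\ r^{-1}\operatorname{div}g_u(x)\big),
\]
and likewise for $u'$. It follows that
\[
|J(\varphi_u(x))-J(\varphi_{u'}(x))|\ll\delta+\delta^{1/4}/r\ll\delta^{1/8}.
\]
As $J$ is Lipschitz, $\varphi_u(K)\subset\{|J-J(x_{u'})|\leq C''\delta^{1/8}\}$. For fixed $u'$, the words $u$ with this property have weight $O(\delta^{\tau/8})$, by \eqref{e:weight} and Lemma~\ref{lma:bochner}.

Thus \eqref{e:CS} gives $P^2\ll\delta^{\alpha/4}+\delta^{\tau/8}\ll\delta^{\tau/8}$. The total weight is $O(\delta^{\tau/16-\eps})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
By Lemma~\ref{lma:flatten}, choose $p$ with $k-\kappa_p<\tau/40$. With $\delta=\xi^{-1/2}$, Jensen's inequality and Lemmas~\ref{lma:average} and~\ref{lma:nonconc} give
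\[
\Theta(\xi,\delta)^p\leq\sum_{\omega\in\Omega_\delta}p_\omega\,\mu^*(\zeta_\omega)^p\ll\delta^{\tau/40}.
\]
Use \eqref{e:decomp} with $m=4$. Since $\Theta\ll1$ and $\sum_j\xi\delta_j^4\ll\xi^{-1}$, we obtain $|\widehat{\mu_f}(\xi)|\ll\xi^{-\tau/(80p)}+\xi^{-1}$.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:expanding}(2) and (3)]
In case (2), $\|H_f\|$ is bounded below on $K$. So \eqref{e:hyp} holds with $\beta=1$ and some $A$, and we may take $\sigma=\sigma(\mu,1)$.

In case (3), put $f_v=\langle v,f\rangle$ for unit vectors $v\in\RR^d$. By hypothesis no $f_v$ is affine on $U$. As $U$ is connected and $f_v$ is analytic, at each point some derivative of $f_v$ of order at least $2$ is non-zero. By compactness there are $n\geq2$ and $c>0$ such that, for all $v$ and all $x\in K$, some partial derivative of $f_v$ of order between $2$ and $n$ has modulus at least $c$ at $x$.

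Consider the set $\{\|H_{f_v}\|\leq t\}$ for small $t$. For $l=2,\dots,n-1$ in turn, apply Lemma~\ref{lma:sublevel} to the partial derivatives of order $l$, with parameter $t^{4^{2-l}}$. After removing measure $O(t^{\alpha4^{2-n}})$, all partial derivatives of orders $2,\dots,n$ have modulus at most $t^{4^{2-n}}<c$. So no point of $K$ remains. Hence \eqref{e:hyp} holds for $f_v$ with $\beta=\alpha4^{2-n}$ and with $A$ independent of $v$. Since $\widehat{\mu_f}(\xi v)=\widehat{\mu_{f_v}}(\xi)$, Proposition~\ref{prop:uniform} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
Let $V$ be the affine hull of $K$, which is a linear subspace as $0\in K$. Note that $\dim V\geq\Haus K\geq\kappa_2$. Each $\varphi_i$ maps $V$ into itself, so $\mu$ is an irreducible self-similar measure on $V$. If the Hessian of $f|_V$ vanished at some $x\in K$, then the invertible matrix $H_f(x)$ would map $V$ into $V^\perp$. This is impossible when $\dim V>k/2$. Now apply Theorem~\ref{thm:expanding}(2) to $f|_V$.
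\end{proof}

\section{Nonlinear arithmetic}\label{sec:arith}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
We follow \cite[Section~4.2]{BY1}. Let $\nu_i$ be the image of $\mu_i$ under the logarithm. Bi-Lipschitz maps preserve $d_2$, so $\kappa_2(\nu_i)=s_i$. Either hypothesis forces $s_1>1/2$, and Theorem~\ref{thm:main} gives $|\widehat{\nu_1}(\xi)|\ll|\xi|^{-(2s_1-1)/4+\eps}$. Using the Cauchy--Schwarz inequality for the second estimate, we get
\begin{align*}
\int_{R\leq|\xi|\leq2R}|\widehat{\nu_1}\widehat{\nu_2}|^2\,d\xi&\ll R^{3/2-s_1-s_2+\eps},\\
\int_{R\leq|\xi|\leq2R}|\widehat{\nu_1}\widehat{\nu_2}\widehat{\nu_3}|\,d\xi&\ll R^{5/4-(s_1+s_2+s_3)/2+\eps}.
\end{align*}
Sum over dyadic $R\geq1$. Under the first hypothesis $\nu_1*\nu_2$ has an $L^2$ density, and under the second $\nu_1*\nu_2*\nu_3$ has a continuous density. Exponentiating gives the statements for measures.

By \cite[Lemma~4.15]{BY1}, a self-similar set in $\RR$ contains homogeneous, strongly separated self-similar sets of dimension arbitrarily close to its own, each lying in $(0,\infty)$ or in $(-\infty,0)$. The uniform measure on such a subset has $\kappa_2$ equal to the dimension of the subset. After reflecting where necessary, the statements for sets follow.
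\end{proof}

\section{Open questions}\label{sec:open}

Formula \eqref{e:formula} covers all self-similar measures when $k\leq2$. In higher dimensions the following question remains.

\begin{ques}
Does Theorem~\ref{thm:main} hold for expanding self-similar measures?
\end{ques}

The only place where the proof uses non-expansion is the count of the set $Z$ in Theorem~\ref{thm:allp}. Without it, our exponent in terms of $\kappa_2$ is positive only for $\kappa_2>k-1/2$. We also do not know whether $C^4$ can be lowered to $C^2$ in Corollary~\ref{cor:hull}.

The optimality in \eqref{e:formula} concerns a class of measures, and individual measures can do much better, as the examples with one missing digit show. The exact exponent for the image of the Cantor--Lebesgue measure under $x\mapsto x+x^2$ is not determined here.

\begin{thebibliography}{99}

\bibitem{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

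\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, Math. Ann. \textbf{392} (2025), 209--261.

\bibitem{BKS} S. Baker, O. Khalil and T. Sahlsten, \emph{Fourier decay from $L^2$-flattening}, arXiv:2407.16699.

\bibitem{BY1} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: quantitative aspects}, Peking Math. J., to appear; arXiv:2503.07508.

\bibitem{BY2} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: qualitative aspects}, arXiv:2606.09743.

\bibitem{CVY} S. Chow, P. P. Varj\'u and H. Yu, \emph{Counting rationals and Diophantine approximation in missing-digit Cantor sets}, arXiv:2402.18395.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316.

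\bibitem{Kan} A. Kangabire, \emph{Bounds on the fractal uncertainty exponent and a spectral gap}, arXiv:2406.06815.

\bibitem{K} R. Kaufman, \emph{On Bernoulli convolutions}, Conference in modern analysis and probability (New Haven, 1982), Contemp. Math. \textbf{26}, Amer. Math. Soc., 1984, 217--222.

\bibitem{Kh} O. Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem{MS} C. A. Mosquera and P. Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 823--834.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{T} M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. \textbf{30} (2015), 468--484.

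\end{thebibliography}

\end{document}
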